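\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pt}{\mathrm{P}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Quantitative Correlation Inequalities via Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of De, Nadimpalli and Servedio turns monotonicity along a Markov semigroup into a \emph{quantitative} correlation inequality: the covariance of two functions is at least of order $a/\log^2(4/a)$, where $a$ is the inner product of their components on the first relevant eigenspace. Its proof rests on an extremal bound for power series, obtained from Hadamard's three circles theorem. We give a short elementary proof of the full theorem.
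\begin{itemize}
\item The complex analysis is replaced by one finite difference. We use only that a difference of order $2d$ annihilates polynomials of lower degree, that the middle binomial coefficient is the largest, and that $\sum_j j^{-2}$ converges.
\item The argument gives an explicit constant, and it also recovers the extremal bound for power series in its original generality.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{correlation inequality} asserts that $\E[fg]\ge\E[f]\E[g]$ whenever $f$ and $g$ belong to some structured class. The inequalities of Harris and Kleitman \cite{Har60,Kle66} and of Fortuin, Kasteleyn and Ginibre \cite{FKG71} do this for monotone functions. Royen's Gaussian Correlation Inequality \cite{Roy14} does it for indicators of symmetric convex sets. These results determine the sign of the covariance but give no estimate of its size.

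\subsection{Quantitative Correlation Inequalities}

Talagrand \cite{Tal96} supplied such an estimate for monotone $f,g:\{0,1\}^n\to\{0,1\}$. Their covariance is at least a constant times $a/\log(e/a)$, where $a$ is the inner product of their degree-1 Fourier coefficients. Keller, Mossel and Sen \cite{KMS14} found a Gaussian analogue. Kalai, Keller and Mossel \cite{KKM16} simplified Talagrand's proof, using the fact that the correlation of monotone functions decreases under noise. Refinements are due to Eldan \cite{Eld22} and to Chang, Li, Wang and Wang \cite{CLWW26}. All of these works exploit the coordinatewise monotonicity of $f$ and $g$.

De, Nadimpalli and Servedio \cite{DNS21,DNS22} discovered that, at the cost of a second logarithm, it is enough to know that correlation decreases under noise. For a symmetric Markov semigroup whose eigenvalues are the powers of a single number, their Main Theorem states that
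\begin{equation}\label{eq:dns}
\E[fg]-\E[f]\E[g]\ \ge\ \frac1C\,\Phi(a),
\qquad\text{where}\qquad
\Phi(x):=\min\Big\{x,\ \frac{x}{\log^2(1/x)}\Big\}.
\end{equation}
Here $\|f\|,\|g\|\le1$, and $a$ is the inner product of the components of $f$ and $g$ on the first relevant eigenspace (see Theorem~\ref{thm:main} for the precise statement). Quantitative forms of Royen's inequality, and of the FKG inequality on product spaces, are special cases.

The difficulty in \eqref{eq:dns} lies in showing that a power series with summable coefficients cannot be much smaller on $[0,1]$ than its linear coefficient. In \cite{DNS21} this is done in the style of Borwein, Erd\'elyi and K\'os \cite{BEK99}. The series is composed with a map taking circles to ellipses, the three circles theorem is applied, and the position of the ellipses is optimized. We know of no other proof in the literature.

\subsection{Our Contributions}

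We prove \eqref{eq:dns}, under the hypotheses of \cite{DNS21}, with $C=252$. The whole argument consists of the proofs of Lemma~\ref{lem:main} and Theorem~\ref{thm:main}, together with two elementary facts verified in Section~\ref{sec:prelims}. It quotes no theorem from complex analysis or approximation theory. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
 & Proof in \cite{DNS21} & This paper\\
\midrule
Main tool & Three circles theorem & One finite difference\\
Construction & Conformal map onto ellipses & The real points $(j/2d)^2$\\
Cases & Small $a$ and large $a$ & All $a\in(0,1]$ at once\\
Constant $C$ & Unspecified & $252$\\
\bottomrule
\end{tabular}
\caption{Two proofs of \eqref{eq:dns}.}\label{tab:compare}
\end{table}

As a complement, we show by example that the hypotheses of the theorem allow no better function than $\Phi$, up to a constant factor (Claim~\ref{claim:tight}).

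\subsection{The Approach}

\noindent\textbf{Step 1: From the semigroup to a power series.}
This step is that of \cite{DNS21}. The covariance under noise is a series $q(u)=\sum_{k\ge1}a_ku^k$ with $\sum_k|a_k|\le1$ and $a_1=a$. It increases from $q(0)=0$ to $q(1)=\E[fg]-\E[f]\E[g]$. So it suffices to bound $a_1$ in terms of the maximum $\Delta$ of $|q|$.

\medskip
\noindent\textbf{Step 2: Extrapolation from squares.}
We know that $|q(u)/u|\le\Delta/u$, and we want the value of $q(u)/u$ at $u=0$. Extrapolation from equally spaced points would give exponentially large binomial weights to the known values, because $0$ is at the end of the row. Substituting $u=x^2$ puts $0$ in the \emph{middle} of the row, where it carries the largest weight. Each of the other weights is then at most $1$ after normalization, and the bounds $\Delta/x^2$ are summable. A difference of order $2d$ gives
\[
|a_1|\ \le\ 14d^2\Delta+2^{-d},
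\]
and we take $d$ to be about $\log(1/|a_1|)$.

\begin{remark}[Origin of the ideas]
The weights in Step 2 are those of the classical central difference formula for a second derivative (see, e.g., \cite{Dvo03}), applied to $q(x^2)$. The closest earlier argument we know is \v{S}palek's dual polynomial for OR \cite{Spa08}, which builds on ideas of Buhrman and Szegedy. It too uses nodes at squares, the same ratio of binomial coefficients, and the convergence of $\sum_j j^{-2}$. Truncating a series at logarithmic degree is also a standard device. After truncation one could quote A.~A.~Markov's inequality for the derivative of a polynomial; the finite difference makes this unnecessary. Our contribution is to observe that these simple devices prove \eqref{eq:dns} with no loss.
\end{remark}

\subsection{Organization}

Section~\ref{sec:prelims} fixes definitions. Section~\ref{sec:lemma} carries out Step 2, and Section~\ref{sec:main} deduces the theorem. Section~\ref{sec:apps} recalls two applications, and Appendix~\ref{ap:tight} contains the tightness example. Neither of these last two parts is needed for the proof.

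\section{Preliminaries}\label{sec:prelims}

We write $\log$ for the logarithm to base $2$; another base would change only the constant $C$. We set $\Phi(0)=0$ and $\Phi(1)=1$.

\subsection{Semigroups and Orthogonal Decompositions}

Let $\mu$ be a probability measure, and give the real space $L^2(\mu)$ the inner product $\ip fg=\E_\mu[fg]$. The definitions below follow \cite{DNS21}. There $\mu$ is a product measure, but we will not need this.

\begin{definition}[Symmetric Markov semigroup]
A \emph{symmetric Markov semigroup} is a family $(\Pt_t)_{t\ge0}$ of self-adjoint linear operators on $L^2(\mu)$ that preserve non-negativity and satisfy $\Pt_t1=1$, $\Pt_0=\Id$ and $\Pt_s\Pt_t=\Pt_{s+t}$.
\end{definition}

\begin{definition}[Chaos decomposition]
A \emph{chaos decomposition} for $(\Pt_t)$ is an orthogonal decomposition $L^2(\mu)=\bigoplus_{\ell\ge0}\calW_\ell$ in which $\calW_0$ consists of the constants and $\Pt_t$ acts on $\calW_\ell$ as multiplication by $\lambda_t^\ell$, for some strictly decreasing function $t\mapsto\lambda_t\in[0,1]$.
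\end{definition}

We write $f_\ell$ for the projection of $f$ onto $\calW_\ell$, so that $f_0=\E[f]$. Self-adjointness gives $(\Pt_tf)_\ell=\lambda_t^\ell f_\ell$.

\begin{definition}[Monotone compatibility]
The semigroup is \emph{monotone compatible} with $\calF\subseteq L^2(\mu)$ if $\frac{\partial}{\partial t}\ip{\Pt_tf}{g}\le0$ for all $f,g\in\calF$ and $t>0$.
\end{definition}

In the usual examples $\lambda_t=e^{-t}$. Up to a rescaling of time, nothing else is possible.

\begin{fact}\label{fact:exp}
If $L^2(\mu)\ne\calW_0$, then $\lambda_t=e^{-ct}$ for some $c>0$.
\end{fact}

\begin{proof}
The semigroup law on a nonzero $\calW_\ell$ with $\ell\ge1$ gives $\lambda_{s+t}=\lambda_s\lambda_t$. Also $\lambda_t>\lambda_{t+1}\ge0$. Thus $-\ln\lambda_t$ is additive and strictly increasing, so it equals $ct$ with $c>0$.
\end{proof}

\subsection{Finite Differences}

\begin{fact}\label{fact:diff}
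If $R$ is a polynomial of degree less than $2d$, then
\[
\sum_{j=-d}^{d}(-1)^j\binom{2d}{d+j}R(j)=0.
\]
\end{fact}

\begin{proof}
The operation $R(x)\mapsto R(x)-R(x+1)$ lowers the degree. Applying it $2d$ times gives $\sum_{i=0}^{2d}(-1)^i\binom{2d}{i}R(x+i)=0$. Put $x=-d$.
\end{proof}

\section{An Elementary Extremal Bound for Power Series}\label{sec:lemma}

\begin{lemma}[Main Technical Lemma]\label{lem:main}
Let $q(u)=\sum_{k\ge1}a_ku^k$ have real or complex coefficients, with $\sum_k|a_k|\le1$ and $a_1\ne0$. Then
\[
\Delta:=\max_{0\le u\le1/4}|q(u)|\ \ge\ \frac{|a_1|}{28\log^2(4/|a_1|)}.
\]
\end{lemma}

\begin{proof}
Let $d:=\lceil\log(2/|a_1|)\rceil\ge1$ and $p(u):=\sum_{k=1}^{d}a_ku^{k-1}$. For $0<u\le1/4$,
\begin{equation}\label{eq:trunc}
|p(u)|\ \le\ \frac{|q(u)|}{u}+\sum_{k>d}|a_k|u^{k-1}\ \le\ \frac{\Delta}{u}+4^{-d}.
\end{equation}
The polynomial $R(x):=p(x^2/4d^2)$ is even, has degree less than $2d$, and satisfies $R(0)=a_1$. In Fact~\ref{fact:diff}, the term $j=0$ has the largest binomial coefficient. Solving for this term and using \eqref{eq:trunc} at $u=j^2/4d^2$, we get
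\[
|a_1|\ \le\ 2\sum_{j=1}^{d}|R(j)|\ \le\ 2\sum_{j=1}^{d}\Big(\frac{4d^2\Delta}{j^2}+4^{-d}\Big)\ \le\ 14d^2\Delta+2^{-d},
\]
since $\sum_jj^{-2}\le7/4$ and $2d\le2^d$. Our choice of $d$ gives $2^{-d}\le|a_1|/2$ and $d\le\log(4/|a_1|)$, and the lemma follows.
\end{proof}

\begin{remark}
This contains the extremal bound of \cite[Section 3]{DNS21}. Suppose that $r(u)=u+\sum_{k\ge2}c_ku^k$ and $1+\sum_{k\ge2}|c_k|\le M$, where $M\ge3/2$. The lemma applied to $r/M$ gives $\max_{[0,1]}|r|\ge1/(28\log^2(4M))=\Omega(1/\log^2M)$.
\end{remark}

\section{The General Quantitative Correlation Inequality}\label{sec:main}

We can now prove the theorem of De, Nadimpalli and Servedio \cite[Section 4]{DNS21}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(\Pt_t)_{t\ge0}$ be a symmetric Markov semigroup on $L^2(\mu)$ that has a chaos decomposition and is monotone compatible with $\calF$. Let $j^*$ be a positive integer. Assume that each $f\in\calF$ has $\|f\|\le1$, and has $f_\ell=0$ whenever $j^*\nmid\ell$. Then for all $f,g\in\calF$, the number $a:=\ip{f_{j^*}}{g_{j^*}}$ lies in $[0,1]$, and
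\[
\ip fg-f_0g_0\ \ge\ \frac{1}{252}\,\Phi(a).
\]
\end{theorem}

\begin{proof}
If $L^2(\mu)=\calW_0$, both sides vanish, so by Fact~\ref{fact:exp} we may assume that $\lambda_t=e^{-ct}$ with $c>0$. Put
\[
a_k:=\ip{f_{kj^*}}{g_{kj^*}}\qquad\text{and}\qquad q(u):=\sum_{k\ge1}a_ku^k .
\]
By Cauchy--Schwarz, $\sum_k|a_k|\le\sum_\ell\|f_\ell\|\|g_\ell\|\le\|f\|\|g\|\le1$. In particular $q$ is continuous on $[0,1]$. Expanding in the chaos decomposition,
\[
\ip{\Pt_tf}{g}-f_0g_0=q\big(e^{-cj^*t}\big)\qquad(t\ge0).
\]
Monotone compatibility therefore says that $q$ is nondecreasing on $[0,1]$. Since $q(0)=0$, we get $a=q'(0)\ge0$ and
\[
0\le q(u)\le q(1)=\ip fg-f_0g_0\qquad(0\le u\le1).
\]
This proves the theorem if $a=0$. If $a>0$, Lemma~\ref{lem:main} gives
\[
\ip fg-f_0g_0\ \ge\ \frac{a}{28\log^2(4/a)}\ \ge\ \frac{\Phi(a)}{252},
\]
because $\log(4/a)\le3\max\{1,\log(1/a)\}$.
\end{proof}

It is shown in \cite{DNS21} that the extremal bound for power series has the right order. The series in the proof above are also monotone, so one might hope for more in the theorem. The following claim, proved in Appendix~\ref{ap:tight}, rules this out.

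\begin{claim}\label{claim:tight}
For arbitrarily small $a>0$, there is a family $\calF=\{f,g\}$ that satisfies the hypotheses of Theorem~\ref{thm:main} with $j^*=1$ and has $\ip{f_1}{g_1}=a$ and $\ip fg-f_0g_0\le72\,\Phi(a)$.
\end{claim}

Particular families can of course obey stronger bounds, as Talagrand's inequality shows.

\section{Correlation Inequalities over Gaussian Space and Product Domains}\label{sec:apps}

Theorem~\ref{thm:main} can replace the Main Theorem of \cite{DNS21} wherever that result is used. We recall two of the applications given there, now with explicit constants. The decompositions below are described in \cite[Chapters 8 and 11]{OD14}.

\subsection{Symmetric Convex Sets}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $\U_\rho f(x):=\E_{z\sim\gamma}[f(\rho x+\sqrt{1-\rho^2}\,z)]$. The orthonormal Hermite polynomials satisfy $\U_\rho h_\alpha=\rho^{|\alpha|}h_\alpha$, so they give a chaos decomposition for $\Pt_t=\U_{e^{-t}}$. If $K$ and $L$ are indicators of centrally symmetric convex sets, Royen's proof \cite{Roy14} (see also \cite{LM17}) shows that $\ip{\U_\rho K}{L}$ is nondecreasing in $\rho\in[0,1]$. Such indicators are even functions, so Theorem~\ref{thm:main} applies with $j^*=2$:
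\[
\E[KL]-\E[K]\E[L]\ \ge\ \frac1{252}\,\Phi\Big(\sum_{|\alpha|=2}\ip{K}{h_\alpha}\ip{L}{h_\alpha}\Big).
\]

\subsection{Monotone Functions on Finite Product Domains}

Give $\{0,\dots,m-1\}^n$ a product measure, and let $\E_i$ average over the $i$th coordinate. Put $\T^i_\rho:=\rho\,\Id+(1-\rho)\E_i$ and $\T_\rho:=\prod_i\T_\rho^i$. The Efron--Stein decomposition $f=\sum_Sf^{=S}$, graded by $|S|$, is a chaos decomposition for $\Pt_t=\T_{e^{-t}}$. Each $\T^i_\rho$ preserves monotonicity. So for nondecreasing $f$ and $g$, Chebyshev's order inequality in the $i$th coordinate shows that each term of
\[
\frac{\partial}{\partial\rho}\ip{\T_\rho f}{g}=\sum_{i=1}^n\Big\langle f-\E_if,\ \prod_{k\ne i}\T^k_\rho\, g\Big\rangle
\]
is non-negative. If also $\|f\|,\|g\|\le1$, then Theorem~\ref{thm:main} applies with $j^*=1$:
\[
\E[fg]-\E[f]\E[g]\ \ge\ \frac1{252}\,\Phi\Big(\sum_{i=1}^n\ip{f^{=\{i\}}}{g^{=\{i\}}}\Big).
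\]

\appendix

\section{Proof of Claim~\ref{claim:tight}}\label{ap:tight}

The example is an integral of the classical Jackson kernel. Define polynomials by
\[
s_0=1,\qquad s_1=3-4u,\qquad s_{d+1}=(2-4u)s_d-s_{d-1}.
\]
Fix $d\ge1$ and put $m:=2d+1$. By induction, $s_d(\sin^2\theta)=\sin(m\theta)/\sin\theta$, and the absolute values of the coefficients of $s_d$ sum to at most $7^d$. In particular $s_d(0)=m$, and $|s_d(u)|\le\min\{m,u^{-1/2}\}$ on $(0,1]$. Let $a:=7^{-4d}$ and
\[
q(u):=a\int_0^u\Big(\frac{s_d(v)}{m}\Big)^4dv=\sum_{k\ge1}a_ku^k .
\]
Then $q$ is a nondecreasing polynomial with $a_1=a$ and $\sum_k|a_k|\le1$. Since $1\le\log(1/a)\le6m$,
\[
q(1)\ \le\ a\int_0^\infty\min\{1,(m^2v)^{-2}\}\,dv\ =\ \frac{2a}{m^2}\ \le\ 72\,\Phi(a).
\]
Now take the semigroup $\U_{e^{-t}}$ on the Gaussian line, and set
\[
f:=\sum_{k\ge1}\sqrt{|a_k|}\,h_k,\qquad g:=\sum_{k\ge1}\operatorname{sgn}(a_k)\sqrt{|a_k|}\,h_k .
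\]
Both functions have mean zero and norm at most $1$. The quantities $\ip{\U_\rho f}{g}=q(\rho)$ and $\ip{\U_\rho f}{f}=\ip{\U_\rho g}{g}=\sum_k|a_k|\rho^k$ are nondecreasing in $\rho$, so the semigroup is monotone compatible with $\{f,g\}$. Finally, $\ip{f_1}{g_1}=a$ and $\ip fg=q(1)$, and $a\to0$ as $d\to\infty$. \qed

\end{document}
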